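# Near-Optimal Profit or Near-Optimal Time for the Traveling Thief

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eube, Luo, Röglin and Sturm compute a $(9+\varepsilon,9+\varepsilon)$-approximate Pareto set for profit and travel time in the Traveling Thief Problem. We give deterministic polynomial-time algorithms with the guarantees $(1+\varepsilon,\,2e+\varepsilon)$ and, for every $\beta\ge1$, $\big(1/(1-e^{-\beta/2})+\varepsilon,\ \beta+\varepsilon\big)$. Thus either objective can be brought within $1+\varepsilon$ of optimal at a constant loss in the other, and both can be approximated within $1.73$ simultaneously. The results hold for arbitrary metrics, weights and monotone speed functions, and the capacity is never violated.

## 1. Introduction

An instance of the Traveling Thief Problem consists of:

- a root $r$, a set $V$ of $n$ items, and a rational metric $d$ on $V\cup\{r\}$, with zero distances allowed;
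- integer weights $w_v\ge0$, integer profits $p_v\ge 1$, and a capacity $w_{\max}$, all in binary;
- a nondecreasing inverse-speed function $f\ge0$ that can be evaluated in polynomial time.

A *tour* is a sequence $\pi=(v_1,\dots,v_m)$ of distinct items. It is *feasible* if $w(\pi)\le w_{\max}$. With $v_0=v_{m+1}=r$, its travel time with initial load $W$ is

$$\operatorname{cost}_W(\pi)=\sum_{i=0}^m d(v_i,v_{i+1})\,f\big(W+w(\{v_1,\dots,v_i\})\big).$$

We write $\operatorname{cost}=\operatorname{cost}_0$. Since feasibility is enforced separately, we set $f(W)=f(w_{\max})$ for $W>w_{\max}$.

A set of feasible tours is an *$(\alpha,\beta)$-approximate Pareto set* if, for every feasible $\pi$, it contains a tour $\pi'$ with $p(\pi')\ge p(\pi)/\alpha$ and $\operatorname{cost}(\pi')\le\beta\operatorname{cost}(\pi)$. Such a set also gives an $(\alpha,\beta)$-approximation for the constrained problem (CTTP) with profit target $\mathcal P$: return its cheapest tour of profit at least $\mathcal P/\alpha$.

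### Previous results

Eube, Luo, Röglin and Sturm [1] proved the guarantee $(9+\varepsilon,9+\varepsilon)$. To our knowledge it is the only one known for the full problem. Several special cases have better bounds:

- For a fixed route, the packing problem has an approximation scheme [2].
- For a fixed item set, there is a $3.59$-approximation for linear $f$ [3]. For general $f$ and polynomially bounded weights there is a $(2e+\varepsilon)$-approximation [1].
- For constant $f$, the problem is capacitated orienteering, which has a $(3+\varepsilon)$-approximation [4].

### New results

**Theorem 1.** For every fixed $\varepsilon>0$, a $(1+\varepsilon,\ 2e+\varepsilon)$-approximate Pareto set can be computed in deterministic polynomial time.

**Theorem 2.** For all fixed $\beta\ge1$ and $\varepsilon>0$, a $\Big(\dfrac{1}{1-e^{-\beta/2}}+\varepsilon,\ \beta+\varepsilon\Big)$-approximate Pareto set can be computed in deterministic polynomial time.

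| Source | Profit factor | Time factor |
|---|---|---|
| Eube et al. [1] | $9+\varepsilon$ | $9+\varepsilon$ |
| Theorem 1 | $1+\varepsilon$ | $5.44$ |
| Theorem 2, $\beta=1.729$ | $1.73$ | $1.73$ |
| Theorem 2, $\beta=1$ | $2.55$ | $1+\varepsilon$ |

The time factor in Theorem 1 equals the one that [1] obtains when the item set is given in advance.

Theorem 1 uses the following result. For a single cardinality quota, met exactly, it is due to Chaudhuri, Godfrey, Rao and Talwar [5].

**Theorem 3.** Fix $h$ and $\varepsilon>0$. Consider a finite metric with a root $r$ and nonnegative rational vertex weights $g_1,\dots,g_h$. Suppose some path $Q$ starting at $r$ has $g_c(Q)\ge1$ for all $c$, and let $L$ be the minimum length of such a path. In deterministic polynomial time one can find a tree $T\ni r$ of length at most $(1+\varepsilon)L$ with $g_c(T)\ge1-\varepsilon$ for all $c$.

### Outline

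Section 3 reduces the problem, at a loss of $1+O(\varepsilon)$, to subproblems on disjoint item sets with constantly many stages each. This is inspired by Sitters' reduction for minimum latency [6]. Section 4 replaces the weights by constantly many color quotas. Sections 5 and 6 meet these quotas in two ways, proving Theorems 1 and 2. Section 7 proves Theorem 3.

## 2. Preliminaries

Throughout, $\varepsilon$ is a small positive rational, and we rescale it at the end. We write $[i]=\{1,\dots,i\}$ and $x^+=\max(x,0)$.

To *guess* an object means to try all of polynomially many candidates. A run is abandoned if it meets an infeasible linear program or exceeds its time bound. Lengths, weights and profits can be guessed within any constant factor greater than one.

### Plans

The *remaining length* of an item is the length of the tour from that item to the final $r$. Deleting items does not increase remaining lengths. We turn a closed walk from $r$ into a tour by keeping the last visit to each item. An item's remaining length is then at most the length of the walk after any visit to it.

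A *$k$-stage plan* consists of a tour $\pi$, a partition of its items into possibly empty sets $O_1,\dots,O_k$, and bounds $t_0\ge t_1\ge\dots\ge t_k\ge t_{k+1}=0$. We require that $\pi$ has length at most $t_0$ and that each item of $O_j$ has remaining length at most $t_j$.

For an initial load $W$, put $W_j=W+w(O_1\cup\dots\cup O_j)$. The *nominal cost* of the plan is

$$C_W(\pi)=\sum_{j=0}^k f(W_j)(t_j-t_{j+1})=\sum_{j=0}^k a_jt_j, \tag{1}$$

where $a_0=f(W)$ and $a_j=f(W_j)-f(W_{j-1})\ge0$.

While the distance still to be traveled exceeds $t_{j+1}$, the load is at most $W_j$. Hence $\operatorname{cost}_W(\pi)\le C_W(\pi)$.

### Results used

**Orienteering [7].** Fix $\kappa>2$. Given a metric, nonnegative vertex rewards, vertices $a,b$ and a bound $L\ge d(a,b)$, one can find in polynomial time an $a$–$b$ walk of length at most $L$ that collects at least $1/\kappa$ of the best possible reward. (General rewards reduce to unit rewards by rounding and copying vertices.)

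**Splitting off (Lovász, Mader, Frank; see [8, Section 2]).** Let $x\ge0$ be edge capacities on a complete graph. A *splitting operation* at $v$ decreases $x_{av}$ and $x_{vb}$ by some $\delta>0$ and increases $x_{ab}$ by $\delta$. If $a=b$, it only decreases $x_{av}$ by $2\delta$. For any $v\ne r$, one can find in polynomial time a sequence of such operations that isolates $v$ and preserves the minimum $r$–$u$ cut value for every $u\notin\{r,v\}$.

**Base exchange (Greene and Magnanti [9]).** Let $B$ and $Y$ be bases of a matroid, and let $B_1,\dots,B_m$ partition $B$. Then $Y$ has a partition $Y_1,\dots,Y_m$ such that every $(B\setminus B_i)\cup Y_i$ is a base. The matroid partition algorithm finds it in polynomial time.

## 3. Reduction to constantly many stages

Order $V$ by nondecreasing $\mu_v=w_v/p_v$, and call this the *density order*. Put

$$q=\lceil1/\varepsilon\rceil,\qquad K=5q\lceil\log_2(2q+2)\rceil,\qquad k=\lceil 3K/\varepsilon+3/\varepsilon^2\rceil .$$

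Let $\mathcal F$ consist of all sets formed by a prefix of the density order and at most $q+1$ further items. This family has polynomial size.

**Lemma 4.** For every feasible tour $\pi$ there are a chain $\emptyset=A_0\subseteq\dots\subseteq A_M=V$ in $\mathcal F$ and $k$-stage plans $\pi_1,\dots,\pi_M$ with the following properties. Plan $\pi_x$ uses only items of $\pi$ that lie in $A_x\setminus A_{x-1}$. With $W^x=\sum_{x'<x}w(\pi_{x'})$,

$$\sum_x p(\pi_x)\ge(1-2\varepsilon)p(\pi),\qquad \sum_x C_{W^x}(\pi_x)\le(1+5\varepsilon)\operatorname{cost}(\pi).$$

*Proof.* We may assume that $\pi$ is nonempty. Name its items $1,\dots,m$ in tour order. Let $\ell_i$ be the remaining length of item $i$, and let $\ell_0$ be the length of $\pi$.

**Step 1: creating slack.** Take $q$ bins and put the items, in tour order, into a currently lightest bin. Let $\sigma_i$ be the minimum bin weight after $i$ items. Let $X$ be the final content of a bin of least profit. Then

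$$p(X)\le\varepsilon p(\pi),\qquad w(X\cap[i])\ge\sigma_i. \tag{2}$$

Let $E_i$ consist of the last item of each nonempty bin after $i$ steps. Each bin was lightest just before it received that item, so

$$|E_i|\le q,\qquad w([i]\setminus E_i)\le q\sigma_i. \tag{3}$$

**Step 2: stages.** Put $b_0=b'_0=0$ and $t_0=\ell_0$. For $j=1,2,\dots$ define in turn:

- $t_j=\ell_{b'_{j-1}+1}$;
- $b_j$, the last index with $\ell_{b_j}\ge t_j/(1+\varepsilon)$;
- $s_j=\sigma_{b_j}/2$;
- $b'_j\ge b_j$, the last index with $w(\{b_j+1,\dots,b'_j\})\le s_j$.

Stage $j$ is $\{b'_{j-1}+1,\dots,b'_j\}$. Stop at the stage $J$ with $b'_J=m$, and put $t_{J+1}=0$. The $s_j$ are nondecreasing, and $t_{j+1}\le t_j/(1+\varepsilon)$ for $j\ge1$.

For $1\le j<J$, the set $\{b_j+1,\dots,b'_j+1\}\subseteq[b_{j+1}]$ has weight greater than $s_j$, and these sets are pairwise disjoint. Suppose $j+5q\le J$. Of the $5q$ sets with indices $j,\dots,j+5q-1$, at least $4q$ avoid $E_{b_{j+5q}}$. So (3) gives $2q\,s_{j+5q}\ge4q\,s_j$. Iterating,

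$$s_{j+K}\ge(2q+2)s_j\qquad\text{whenever } j+K\le J. \tag{4}$$

Put $\bar W_j=w([b_j])$ and $N=\sum_{j=0}^Jf(\bar W_j)(t_j-t_{j+1})$. Summation by parts gives

$$N=f(0)t_0+\sum_{j\ge1}\big(f(\bar W_j)-f(\bar W_{j-1})\big)t_j,$$

$$\operatorname{cost}(\pi)=f(0)\ell_0+\sum_{i\ge1}\big(f(w([i]))-f(w([i-1]))\big)\ell_i .$$

We have $t_j\le(1+\varepsilon)\ell_i$ for $i\le b_j$, and $\varepsilon t_{j+1}\le t_j-t_{j+1}$ for $j\ge1$. Therefore

$$N\le(1+\varepsilon)\operatorname{cost}(\pi),\qquad \sum_{j\ge1}f(\bar W_j)t_{j+1}\le N/\varepsilon. \tag{5}$$

**Step 3: aligning with the density order.** Let $D_j$ be the longest prefix of the density order with $w(D_j\cap[m])\le s_j$. Let $u_j$ be the next item in that order, if there is one. Put

$$Y_j=[b'_j]\setminus\big(D_j\cup E_{b_j}\cup\{u_j\}\big).$$

By (3), $w(Y_j)\le(2q+1)s_j$.

Let $\Phi(s)$ be the optimal value of the fractional knapsack problem on $[m]$ with capacity $s$. The greedy optimum for capacity $s_j$ uses only $D_j\cup\{u_j\}$, so it is disjoint from $Y_j$. Adding $Y_j$ to it shows that

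$$p(Y_j)\le\Phi\big((2q+2)s_j\big)-\Phi(s_j).$$

By (4), these bounds telescope along each residue class modulo $K$. Hence $\sum_jp(Y_j)\le K\,p(\pi)$.

By this bound, (5) and Markov's inequality, some residue class $\mathcal J\subseteq[J-1]$ modulo $k$ satisfies both

$$\sum_{j\in\mathcal J}p(Y_j)\le\varepsilon p(\pi),\qquad \sum_{j\in\mathcal J}f(\bar W_j)t_{j+1}\le\varepsilon N. \tag{6}$$

**Step 4: the plans.** Keep the items $O=[m]\setminus\big(X\cup\bigcup_{j\in\mathcal J}Y_j\big)$. Their profit is at least $(1-2\varepsilon)p(\pi)$.

Write $\mathcal J=\{j_1<\dots<j_{M-1}\}$, $j_0=0$ and $j_M=J$. For $0<x<M$ let

$$A_x=D_{j_x}\cup\big(O\cap[b'_{j_x}]\big).$$

These sets form a chain. They lie in $\mathcal F$, because $Y_{j_x}$ has been removed.

The tour $\pi_x$ visits $O\cap(A_x\setminus A_{x-1})$ in the original order. Each of these items has an original stage $j>j_{x-1}$. Give it the new stage $\min(j,j_x)$, and give new stage $j$ the bound $t_j$. These bounds are valid. As the bound on the total length use $t_0$ if $x=1$, and $2t_{j_{x-1}+1}$ otherwise; the latter is valid by the triangle inequality. Each plan has at most $k$ stages, and we pad it with empty stages of bound $0$.

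Every item of new stage at most $j$, in any of the plans, lies in $[b'_j]\setminus X$ or in $D_j\cap[m]$. By (2), the total weight of these items is at most

$$(\bar W_j-2s_j+s_j)+s_j=\bar W_j.$$

Now compare the sum of the nominal costs with $N$, using the first form of (1). Each $j\in\mathcal J$ adds at most $f(\bar W_j)t_{j+1}$ twice: once at the end of a plan, and once at the start of the next. By (5) and (6), the sum is at most $(1+2\varepsilon)N\le(1+5\varepsilon)\operatorname{cost}(\pi)$. ∎

A *$(\gamma,\beta)$-generator* is a polynomial-time algorithm that, given $U\subseteq V$, lists tours on $U$, called *routes*. Routes need not be feasible. We require that for every nonempty $k$-stage plan $\pi$ on $U$ and every $W$, some route has a subsequence $\pi'$ with

$$w(\pi')\le w(\pi),\qquad p(\pi')\ge\gamma\, p(\pi),\qquad \operatorname{cost}_W(\pi')\le\beta\, C_W(\pi).$$

**Proposition 5.** A $(\gamma,\beta)$-generator yields a $\big((1+O(\varepsilon))/\gamma,\ (1+O(\varepsilon))\beta\big)$-approximate Pareto set in polynomial time.

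*Proof.* Build an acyclic digraph with a node for each set in $\mathcal F$. For each pair $A\subsetneq A'$ add a *null arc* $A\to A'$ of length zero. For each route generated for $A'\setminus A$, also add a new node for each of its items. Give this node an arc from $A$, an arc to $A'$, and arcs to all later items of that route. Arc lengths are given by $d$, with the set nodes located at $r$.

A path from $\emptyset$ to $V$ describes a sequence of tours on disjoint item sets. It has at most $2n$ non-null arcs. The cost of an arc on the path is its length times $f$ of the weight collected so far. Concatenating the tours and skipping the intermediate visits to $r$ does not increase the total cost.

Fix a feasible tour $\pi$. Apply Lemma 4 and replace each nonempty $\pi_x$ by the subsequence guaranteed for $W=W^x$. The actual initial loads are at most $W^x$. So we obtain a *target path* with weight at most $w_{\max}$, profit at least $(1-2\varepsilon)\gamma p(\pi)$, and cost at most $(1+5\varepsilon)\beta\operatorname{cost}(\pi)$.

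Guess its profit $P$ and its cost $D$ within a factor $2$. Round item profits down to multiples of $\varepsilon P/n$, and round arc costs up to multiples of $\varepsilon D/n$. If $D=0$, allow only arcs of cost zero. Only $O(n/\varepsilon)$ values of each rounded total are relevant.

Process the nodes in topological order. For each node, rounded profit and rounded cost, store the lightest extension of a stored path, subject to weight at most $w_{\max}$. Since $f$ is monotone, induction shows that each prefix of the target path is matched by a stored path to the same node with the same rounded profit, no larger rounded cost, and no larger weight.

Output the tours of all stored paths to $V$, over all guesses. Rounding loses at most $\varepsilon P$ in profit and $2\varepsilon D$ in cost. ∎

## 4. Replacing weights by colors

Fix $U$, a load $W$, and a nonempty $k$-stage plan $(\pi,(O_j),(t_j))$ on $U$, with coefficients $a_j$ as in (1). Write $O_{\ge j}=O_j\cup\dots\cup O_k$. The generator does not know the plan, but it can guess the data below.

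Define the constants

$$\Lambda=\lceil\log_{1+\varepsilon}(2k/\varepsilon^3)\rceil,\qquad h=k(\Lambda+1)+1,\qquad \eta=\varepsilon/(kh).$$

Guess $P$ with $p(\pi)\le P\le2p(\pi)$. Call an item *small* if $p_v\le\eta P$. Guess the set $B$ of non-small items of $\pi$, together with their stages; note that $|B|\le1/\eta$. For each $j$, guess $\omega_j$ with $\omega_j\le w(O_j\setminus B)\le2\omega_j$, and put $\theta_j=\varepsilon^2\omega_j/P$.

The numbers $\theta_j(1+\varepsilon)^i$, for $j\in[k]$ and $0\le i\le\Lambda$, cut $[0,\infty)$ into at most $h$ intervals. Each cut point belongs to the interval on its left. Partition the small items of $U$ into *colors* $U_c$ according to the interval containing $\mu_v$.

Let $\gamma\in(0,1]$. A *$\gamma$-cover* is a route together with numbers $t'_0\ge\dots\ge t'_k\ge0$ satisfying two conditions. First, the route has length at most $t'_0$. Second, the set $R_j$ of its items with remaining length at most $t'_j$ satisfies

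$$B\cap O_j\subseteq R_j,\qquad p(R_j\cap U_c)\ge\gamma\,p(O_{\ge j}\cap U_c)-\eta P\qquad\text{for all } j\in[k] \text{ and all } c. \tag{7}$$

**Lemma 6.** Every $\gamma$-cover has a subsequence $\pi'$ with

$$w(\pi')\le w(\pi),\qquad p(\pi')\ge(\gamma-5\varepsilon)p(\pi),\qquad \operatorname{cost}_W(\pi')\le\sum_j a_jt'_j.$$

*Proof.* Call a color *good for $j$* if its interval lies in $[0,\theta_j(1+\varepsilon)^\Lambda]$. Any two items $u,v$ of the same good color satisfy

$$\mu_u\le(1+\varepsilon)\mu_v+\theta_j. \tag{8}$$

Items of $O_j\setminus B$ whose color is not good for $j$ have $\mu_v>2k\omega_j/(\varepsilon P)$. Their total profit is therefore at most $\varepsilon P/k$. (If $\omega_j=0$, there are none.)

Put $z_{jc}=(1-\varepsilon)\gamma\,p(O_j\cap U_c)$. We choose sets $S_{jc}$ for $j=k,k-1,\dots,1$. If $c$ is not good for $j$, let $S_{jc}=\emptyset$. Otherwise let $S_{jc}$ be an inclusion-maximal set of not yet chosen items of $R_j\cap U_c$ with profit at most $z_{jc}$.

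By (7), the available items have profit at least $z_{jc}-\eta P$. Either all of them are chosen, or some small item does not fit. In both cases $p(S_{jc})\ge z_{jc}-\eta P$ for good $c$.

By (8) and $p(S_{jc})\le(1-\varepsilon)p(O_j\cap U_c)$,

$$\sum_c w(S_{jc})\le(1-\varepsilon)\sum_{v\in O_j\setminus B}p_v\big((1+\varepsilon)\mu_v+\theta_j\big)\le(1-\varepsilon^2)\,w(O_j\setminus B)+\varepsilon^2\omega_j\le w(O_j\setminus B).$$

So $S_j=(B\cap O_j)\cup\bigcup_cS_{jc}$ satisfies $S_j\subseteq R_j$ and $w(S_j)\le w(O_j)$.

Let $\pi'$ be the subsequence on $\bigcup_jS_j$. It is a plan with stages $S_j$ and bounds $t'_j$, and its loads are at most $W_j$. Thus (1) gives the cost bound. Finally,

$$p(\pi')\ge p(B)+(1-\varepsilon)\gamma\big(p(\pi)-p(B)-\varepsilon P\big)-kh\eta P\ge(\gamma-5\varepsilon)p(\pi).\qquad∎$$

It remains to list routes, one of which is a $\gamma$-cover with small $\sum_ja_jt'_j$.

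## 5. Proof of Theorem 1

Guess the numbers $q_{jc}$ obtained by rounding $p(O_{\ge j}\cap U_c)$ down to a multiple of $\eta P/2$. For each $j\in[k]$, apply Theorem 3 on $U\cup\{r\}$ with accuracy $\min(\varepsilon,\eta/2)$ and the following constantly many functions:

- $v\mapsto p_v\mathbf 1[v\in U_c]/q_{jc}$, for each $c$ with $q_{jc}>0$;
- the indicator function of each item of $B\cap O_{\ge j}$.

A reversed suffix of $\pi$ of length at most $t_j$ contains $O_{\ge j}$ and so meets these quotas. We therefore obtain a tree $T_j\ni r$ of length at most $(1+\varepsilon)t_j$ with

$$B\cap O_{\ge j}\subseteq T_j,\qquad p(T_j\cap U_c)\ge p(O_{\ge j}\cap U_c)-\eta P\quad\text{for all }c.$$

For every subset of $[k]$, traverse the corresponding doubled trees in increasing order of $j$, and list the resulting route.

The analysis uses randomized geometric rounding, as in [10] and [1]. Let $\lambda$ be uniform in $[0,1)$. For $0\le j\le k$, round $t_j$ up to the nearest number $\hat t_j$ of the form $e^{i+\lambda}$ with $i\in\mathbb Z$; put $\hat t_j=0$ if $t_j=0$. Then

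$$\mathbb E\,\hat t_j=t_j\int_0^1e^u\,du=(e-1)t_j.$$

Consider the route that uses $T_1$ and every $T_j$ with $\hat t_j<\hat t_{j-1}$. Fix $j\in[k]$ and let $j'\le j$ be the largest used index, so that $\hat t_{j'}=\hat t_j$. The values $\hat t$ of successive used trees fall by a factor of at least $e$. Hence the walk from the start of $T_{j'}$ to the end has length at most

$$t'_j:=2(1+\varepsilon)\frac{e}{e-1}\,\hat t_j.$$

Define $t'_0$ by the same formula. The whole route has length at most $t'_1\le t'_0$. Since $O_{\ge j}\subseteq O_{\ge j'}$, the route is a $1$-cover. Moreover,

$$\mathbb E\sum_ja_jt'_j=2e(1+\varepsilon)\,C_W(\pi),$$

so some $\lambda$ gives at most this value. Its route is in the list.

By Lemma 6 we have a $(1-5\varepsilon,\ 2e(1+\varepsilon))$-generator. Proposition 5 completes the proof. ∎

## 6. Proof of Theorem 2

We may assume that $\beta$ is rational. Let $\kappa=2+\varepsilon$ be the orienteering ratio, and put

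$$\gamma=1-\exp\Big(-\frac{\beta}{\kappa(1+\varepsilon)}\Big).$$

We construct a $\gamma$-cover by independent rounding, in the spirit of separable assignment [11]. Let $\delta>0$ be a constant that is sufficiently small in terms of $\varepsilon$ and $\beta$.

**Segments.** Cut $\pi$ at the following *breakpoints*:

- both of its ends, and the items of $B$;
- for each $j\in[k]$, the first item with remaining length at most $t_j$;
- at most $1/\delta$ further items, chosen so that the interior of each segment has profit at most $\delta P$.

There are $N\le2/\delta$ segments. Let $I_0=[N]$. For $j\ge1$, let $I_j$ index the segments after the first item with remaining length at most $t_j$; if there is no such item, $I_j=\emptyset$.

Guess the sequence of breakpoints and the sets $I_j$. For each segment $i$, guess an upper bound $L_i$ on its length that is accurate within a factor $1+\varepsilon$. Then $\sum_{i\in I_j}L_i\le(1+\varepsilon)t_j$.

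Let $U'$ be the set of small items of $U$ that are not breakpoints, and let $U'_c=U'\cap U_c$. Guess $q_{jc}$, the value $p(O_{\ge j}\cap U'_c)$ rounded down to a multiple of $\eta P/2$. Let $Z$ be the polytope of all $z\in\mathbb R_{\ge0}^{[N]\times U'}$ with

$$\sum_i z_{iv}\le1\ \ \forall v,\qquad \sum_vp_vz_{iv}\le\delta P\ \ \forall i,\qquad \sum_{i\in I_j}\sum_{v\in U'_c}p_vz_{iv}\ge q_{jc}\ \ \forall j\in[k],\,c.$$

It contains the incidence vector $z^*$ of the segment interiors.

**Distributions over walks.** Call a walk *admissible for $i$* if it joins the ends of segment $i$ inside $U\cup\{r\}$ and has length at most $L_i$. Put $\zeta=1/(4\beta Nn)$. We compute $z\in Z$ and, for each $i$, a random admissible walk $Q_i$ with polynomial support, such that

$$\Pr[v\in Q_i]\ge y_{iv}:=(z_{iv}/\kappa-\zeta)^+\qquad\text{for all } v\in U'. \tag{9}$$

We use Blackwell's approachability argument. Start with the vector $u=0$ and run $T=\lceil Nn/\zeta^2\rceil$ rounds. In each round:

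1. Find a vertex $\tilde z$ of $Z$ minimizing $u^+\cdot\tilde z$.
2. For each $i$, run the orienteering algorithm with rewards $u^+_{iv}$ to get an admissible walk. Let $\chi\in\{0,1\}^{[N]\times U'}$ be the incidence vector of these walks.
3. Add $\Delta=\tilde z/\kappa-\chi$ to $u$.

Before the update, $u^+\cdot\chi\ge u^+\cdot z^*/\kappa\ge u^+\cdot\tilde z/\kappa$, so $u^+\cdot\Delta\le0$. Hence

$$\|(u+\Delta)^+\|_2^2\le\|u^++\Delta\|_2^2\le\|u^+\|_2^2+Nn.$$

At the end, every entry of $u/T$ is at most $\sqrt{Nn/T}\le\zeta$. Let $z$ be the average of the vectors $\tilde z$, and let $Q_i$ be the walk of a uniformly random round. Then (9) holds.

**Bounding the influence of one walk.** For a walk $Q$ in the support of $Q_i$, let $\phi_Q(v)=y_{iv}/\Pr[v\in Q_i]$ if $v\in Q\cap U'$, and $\phi_Q(v)=0$ otherwise. Let $m_Q=\sum_vp_v\phi_Q(v)/(\delta P)$. Then $\phi_Q\le1$ and $\mathbb E\,m_{Q_i}\le1$.

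A *draw* for segment $i$ selects $Q$ with probability

$$\Pr[Q_i=Q]\cdot\frac{1+\varepsilon m_Q}{1+\varepsilon},$$

and gives each $v$ the *credit* $\phi_Q(v)/(1+\varepsilon m_Q)$. These probabilities sum to at most $1$. With the remaining probability, the draw selects the direct edge and gives no credit.

Credits lie in $[0,1]$, and only visited items receive any. The expected credit of $v$ is $y_{iv}/(1+\varepsilon)$. In every draw, $\sum_vp_v\,\mathrm{credit}(v)\le\delta P/\varepsilon$.

**The route.** Let $\nu$ be the largest odd integer with $\nu\le\beta$. Independently for each $i$, choose $\nu_i\in\{\nu,\nu+2\}$ with mean $\beta$. Traverse $\nu_i$ independent draws for segment $i$, alternately forwards and backwards. Concatenating over $i$ gives a closed walk, and hence a route.

There are only $(T+1)^{O(\beta N)}$ possible outcomes, and the generator lists them all. It remains to show that one of them is good.

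Put $t'_j=\sum_{i\in I_j}\nu_iL_i$. Then $\mathbb E\,t'_j\le\beta(1+\varepsilon)t_j$. By Markov's inequality, with probability at least $\varepsilon/(1+\varepsilon)$,

$$\sum_ja_jt'_j\le\beta(1+\varepsilon)^2C_W(\pi). \tag{10}$$

All breakpoints in $O_{\ge j}$ lie in $R_j$. For the other items, $p(R_j\cap U'_c)$ is at least

$$G_{jc}=\sum_{v\in U'_c}p_v\Big(1-\prod\big(1-\mathrm{credit}(v)\big)\Big),$$

where the product runs over all draws for segments in $I_j$.

For $y\in[0,1]$ we have $1-y\le e^{-y-y^2/2}$. Since $\nu_i\ge1$ and $\nu_i$ ranges over an interval of length $2$, Hoeffding's lemma gives

$$\mathbb E(1-y)^{\nu_i}\le e^{-y^2/2}\,\mathbb E\,e^{-y\nu_i}\le e^{-\beta y}.$$

The function $1-e^{-x}$ is concave and $1$-Lipschitz on $x\ge0$, and $\sum_iz_{iv}\le1$. Therefore

$$\mathbb E\,G_{jc}\ge\sum_{v\in U'_c}p_v\Big(1-e^{-\frac{\beta}{1+\varepsilon}\sum_{i\in I_j}y_{iv}}\Big)\ge\sum_{v\in U'_c}p_v\Big(\gamma\sum_{i\in I_j}z_{iv}-\beta N\zeta\Big)\ge\gamma q_{jc}-\frac{\eta P}4 .$$

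The last step uses $p(U')\le n\eta P$.

Changing all random choices of one segment changes $G_{jc}$ by at most $(\beta+2)\delta P/\varepsilon$. By the Efron–Stein inequality and $N\le2/\delta$,

$$\operatorname{Var}G_{jc}\le2\delta(\beta+2)^2P^2/\varepsilon^2.$$

By Chebyshev's inequality, the probability that some $G_{jc}$ falls more than $\eta P/4$ below its mean is at most $32kh\delta(\beta+2)^2/(\varepsilon\eta)^2$. For small $\delta$ this is less than $\varepsilon/(1+\varepsilon)$.

So some outcome satisfies (10) and has $G_{jc}\ge\gamma\,p(O_{\ge j}\cap U'_c)-\eta P$ for all $j$ and $c$. It is a $\gamma$-cover. By Lemma 6 we have a $(\gamma-5\varepsilon,\ \beta(1+\varepsilon)^2)$-generator. Since $\gamma\to1-e^{-\beta/2}$ as $\varepsilon\to0$, Proposition 5 completes the proof. ∎

## 7. Proof of Theorem 3

A fractional path can be decomposed into trees that have the right cost and vertex weights on average [8, 12, 13, 14]. We need a single tree that is good for all $h$ weights at once. To get one, we decompose the fractional path into *small changes to a current tree*, and use these changes in a local search.

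In this section $n$ is the number of vertices, $g=(g_1,\dots,g_h)$, and $\|\cdot\|$ is the $\ell_1$ norm. Constants hidden in $O(\cdot)$ depend only on $h$. Let $\lambda\le1/2$ be a small constant, fixed at the end, and put $\tau=\lambda^2$ and $\xi=\lambda^3$.

### 7.1 Preprocessing

If $L=0$, return a tree on all vertices at distance $0$ from $r$. Otherwise let $Q$ be an optimal path. By guessing and scaling, assume that $L\le1\le(1+\varepsilon)L$. By dividing each $g_c$ by a guessed power of two, assume that $1\le g_c(Q)\le2$.

Following the idea of Arora and Karakostas [15], we guess a skeleton of $Q$. It consists of:

- the other end $s$ of $Q$;
- the at most $2h/\xi$ vertices of $Q$ with $\|g(v)\|>\xi$;
- at most $1/\xi$ edges of $Q$ whose removal leaves subpaths of length at most $\xi$.

Let $\Pi$ consist of $r$, $s$, the guessed vertices and the ends of the guessed edges. Let $L_0$ be the total length of the guessed edges. Define the *cost* $d'$ to be $0$ on these edges and $d$ elsewhere. Delete every vertex outside $\Pi$ that has $\|g(v)\|>\xi$ or has distance more than $\xi$ from $\Pi$. No vertex of $Q$ is deleted.

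For $S\supseteq\Pi$, let $\operatorname{mst}(S)$ be the minimum cost of a spanning tree of $S$. Consecutive vertices of $\Pi$ along $Q$ are joined by edges of cost at most $\xi$, and these edges have total cost at most $1$. Every other vertex has an edge of cost at most $\xi$ to $\Pi$. Hence $\operatorname{mst}(\Pi)\le1$, and a minimum spanning tree of any $S\supseteq\Pi$ uses only edges of cost at most $\xi$.

Find edge values $x\ge0$ and vertex values $y\in[0,1]$, with $y=1$ on $\Pi$, such that

$$\bar x(\partial v)=2y_v\ \ \forall v,\qquad \bar x(\partial A)\ge2y_v\ \ \forall A\not\ni r,\ v\in A,$$

$$d'\cdot x\le1-L_0,\qquad 1\le g_c\cdot y\le2\ \ \forall c.$$

Here $\bar x$ is $x$ plus one unit on the edge $rs$, and $\partial A$ is the set of edges leaving $A$. The path $Q$ shows that this linear program is feasible. It can be solved in polynomial time by minimum-cut separation.

Splitting off a vertex outside $\{r,s\}$ in $\bar x$ preserves the degree and cut constraints on the remaining vertices. Indeed, connectivity to $r$ is preserved, and degrees never increase. It also never decreases the value on $rs$, so $x$ stays nonnegative.

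### 7.2 Two tools

A *family* is a list of connected multigraphs, called *members*, with positive weights. Some edges of each member are *marked*, and a member has at most one marked copy of any edge. The family is *paid by $x$* if, for every edge $ab$, the members with a marked copy of $ab$ have total weight at most $x_{ab}$. The *coverage* of a vertex is the total weight of the members containing it. We may always split a member into copies that share its weight.

The next lemma is the induction step of the decompositions in [12, 13, 14]. We need a version that allows unmarked edges.

**Lemma 7 (lifting).** Let $x'$ arise from $x$ by splitting off $v\notin\{r,s\}$ completely. Consider a family on the remaining vertices that is paid by $x'$ and gives each of them coverage at least $y_v$. By adding $v$ to some members and changing only marked edges, we can obtain in polynomial time a family that is paid by $x$ and gives $v$ coverage exactly $y_v$.

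*Proof.* Undo the splitting operations in reverse order. Their amounts $\delta$ sum to $y_v$, so it suffices to raise the coverage of $v$ by exactly $\delta$ at each operation.

Suppose the operation has $a\ne b$. Undoing it removes capacity $\delta$ from $ab$ and adds $\delta$ to each of $av$ and $vb$. Delete the marked edge $ab$ from members of total weight $\delta$, or from all members that have it if their weight is smaller. Repair each of these members as follows.

- If it does not contain $v$, add marked edges $av$ and $vb$. Let $\delta_0$ be the total weight of such members.
- If it contains $v$, add whichever one of $av$ and $vb$ keeps it connected, and mark it. These members have total weight at most $\delta-\delta_0$.

At least $2\delta-2\delta_0-(\delta-\delta_0)=\delta-\delta_0$ of the new capacity on $av$ and $vb$ is unused. Use it to attach $v$ as a leaf, at $a$ or $b$ respectively, to members of total weight $\delta-\delta_0$ that do not yet contain $v$. Such members exist while the coverage of $v$ is below $y_v$, because $a$ and $b$ have coverage at least $y_v$.

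If $a=b$, perform only this last step, with $\delta_0=0$. Each operation splits only a constant number of members. ∎

**Lemma 8 (grouping).** Suppose the non-root vertices of a rooted tree have sizes in $[0,\tau]$, with total $\sigma$. They can be partitioned into at most $1+\sigma/\tau$ groups, each of size at most $3\tau$. Each group has an *anchor* vertex such that the parent of every vertex in the group lies in the group or is its anchor.

*Proof.* While the total size is at least $\tau$, take a deepest vertex whose proper descendants have total size at least $\tau$. Each of its child subtrees has size less than $2\tau$. Collect child subtrees until their size reaches $\tau$, and remove them as a group anchored at that vertex. What remains at the end is one group anchored at the root. ∎

We always take the size of $v$ to be the cost of its parent edge, plus $\|g(v)\|$ if $v\notin\Pi$. If all edges cost at most $\xi$, every size is at most $2\xi\le\tau$.

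### 7.3 Small moves

A *move* from $S\supseteq\Pi$ is a set $S'\supseteq\Pi$ together with a vector $m=(m_0,\dots,m_h)$ such that

$$\operatorname{mst}(S')\le\operatorname{mst}(S)+m_0,\qquad g_c(S')=g_c(S)+m_c\quad\text{for all } c\in[h].$$

**Lemma 9.** Let $S\supseteq\Pi$ satisfy $\operatorname{mst}(S)+\|g(S)\|=O(1)$. In polynomial time we can compute moves from $S$ with weights $\rho>0$, of total weight at most $n^2$, such that:

1. every move has $\|m\|=O(\lambda)$, and $\sum\rho\|m\|=O(1)$;
2. $\sum\rho\,m_0\le d'\cdot x-\operatorname{mst}(S)+O(\lambda)$;
3. $\sum\rho\,m_c=g_c\cdot y-g_c(S)\pm O(\lambda)$ for every $c\in[h]$.

*Proof.* Let $T$ be a minimum spanning tree of $S$, rooted at $r$. Apply Lemma 8 to $T$ and let $\mathcal A$ be the set of anchors. Then $|\mathcal A|=O(1/\tau)$, so $\xi|\mathcal A|=O(\lambda)$.

**Step 1: decomposing inside $S$.** Split off the vertices outside $S$ in order of nondecreasing $y_v$, and call the result $x^S$. Then split off the vertices of $S\setminus\{r,s\}$, again in order of nondecreasing $y_v$.

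At the end $\bar x_{rs}\ge2$, so the single marked edge $rs$ with weight $1$ is paid for. Apply Lemma 7 to the vertices of $S\setminus\{r,s\}$ in reverse order. This gives a family $\mathcal G$ of total weight $1$ that is paid by $x^S$ and has all edges marked. Each $v\in S$ has coverage $y_v$. In particular, every member contains $\Pi$.

**Step 2: exchanging with $T$.** Fix $G\in\mathcal G$ and put $Z=V(G)\cup\mathcal A$. Let $Y$ be a spanning tree of $G$, extended by an unmarked edge of cost at most $\xi$ from each vertex of $\mathcal A\setminus V(G)$ to $\Pi$. Then $Y$ is a spanning tree of $Z$.

Cut $T$ at the vertices of $Z$. That is, take the finest partition of its edges into subtrees $X_i$ in which edges sharing a vertex outside $Z$ stay together. Let $I_i=V(X_i)\setminus Z$. The sets $I_i$ partition $S\setminus Z$.

A vertex outside $Z$ is not an anchor, so it lies in the same group as all its children. Hence $X_i$ consists of parent edges of a single group, and this group contains $I_i$. It follows that

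$$d'(X_i)+\|g(I_i)\|\le3\tau. \tag{11}$$

Let $B_i$ be any tree of auxiliary edges on $V(X_i)\cap Z$. The union of the $B_i$ is connected and has $\sum_i(|X_i|-|I_i|)=|Z|-1$ edges, so it is a spanning tree of $Z$. By base exchange, $Y$ has a partition into sets $Y_i$ such that replacing $B_i$ by $Y_i$ again gives a spanning tree of $Z$. Therefore

$$H_i=T-X_i-I_i+Y_i$$

is a connected multigraph on $S\setminus I_i$.

Form a new family from all these graphs $H_i$, for all $G$, each with the weight of its $G$. Add $T$ itself with weight $1$. Edges of $T$ are unmarked, and edges of $G$ stay marked. This family is paid by $x^S$, because the $Y_i$ partition $Y$. Its total weight is at most $n$, and every vertex of $S$ has coverage at least $1$.

**Step 3: lifting the outside vertices.** Apply Lemma 7 to the vertices outside $S$, in the reverse of the order in which they were split off. Its coverage hypothesis holds by Step 2 and the choice of order. The resulting family is paid by $x$, and each $v\notin S$ has coverage $y_v$.

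Each member $H$ arises from $T$ by removing an edge set $X_H$ and a vertex set $I_H$, and adding an edge set $F_H$ and a vertex set $N_H$ disjoint from $S$. Put

$$m_H^{\rm out}=\big(d'(X_H),\,g(I_H)\big),\qquad m_H^{\rm in}=\big(d'(F_H),\,g(N_H)\big).$$

Then $V(H)$ is a move with vector $m_H^{\rm in}-m_H^{\rm out}$. By (11), $\|m_H^{\rm out}\|\le3\tau$. Summing with the weights $\rho_H$ gives

$$\sum\rho_H\,d'(X_H)=\operatorname{mst}(S),\qquad \sum\rho_H\,g(I_H)=\sum_{v\in S\setminus\mathcal A}(1-y_v)g(v),$$

$$\sum\rho_H\,d'(F_H)\le d'\cdot x+\xi|\mathcal A|,\qquad \sum\rho_H\,g(N_H)=\sum_{v\notin S}y_vg(v).$$

Every anchor has $y_v=1$ or $\|g(v)\|\le\xi$. So these moves satisfy properties 2 and 3. They also satisfy $\sum\rho_H(\|m_H^{\rm in}\|+\|m_H^{\rm out}\|)=O(1)$.

**Step 4: breaking up large moves.** Keep the moves with $\|m_H^{\rm in}\|\le\lambda$. Replace each other move as follows.

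The graph $T+F_H$ is connected on $S\cup N_H$. Contract $S$ to a root and take a spanning tree, whose edges then lie in $F_H$. Replace each parent edge of cost more than $\xi$ by an edge to $\Pi$ of cost at most $\xi$. Lemma 8 partitions $N_H$ into at most $1+\|m_H^{\rm in}\|/\tau\le2\|m_H^{\rm in}\|/\tau$ groups.

For each nonempty group, create a move of weight $\rho_H$ that removes nothing. It adds the group to $S$, together with its anchor unless the anchor is the root. Let its $m_0$ be the cost of the group's parent edges, plus $\xi$ for attaching the anchor. This move has norm at most $3\tau+2\xi$.

Compare the sum of the new vectors with $m_H^{\rm in}-m_H^{\rm out}$. Coordinate $0$ increases, and every other coordinate changes, by at most

$$3\tau+\xi\cdot2\|m_H^{\rm in}\|/\tau\le5\lambda\|m_H^{\rm in}\|.$$

The weighted sum of these errors is $O(\lambda)$, so properties 2 and 3 persist. The new vectors have total norm $O(\|m_H^{\rm in}\|)$, so property 1 holds. Each member yields at most $n$ moves, so the total weight is at most $n^2$. ∎

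### 7.4 Local search

For $S\supseteq\Pi$ define

$$u_0=\big(\operatorname{mst}(S)-d'\cdot x\big)^+,\qquad u_c=g_c(S)-g_c\cdot y,\qquad \Psi(S)=\sum_{c=0}^hu_c^2.$$

Start with $S=\Pi$, for which $\Psi\le1+4h$. We only make moves that decrease $\Psi$. So the hypothesis of Lemma 9 always holds, with a constant depending only on $h$.

For real $a,b$ we have $((a+b)^+)^2\le(a^++b)^2$. Hence every move satisfies

$$\Psi(S')\le\Psi(S)+2\,u\cdot m+\|m\|^2.$$

Summing over the moves of Lemma 9 gives

$$\sum\rho\,\big(\Psi(S')-\Psi(S)\big)\le-2\Psi(S)+O(\lambda).$$

Choose $\lambda$ so that the $O(\lambda)$ term is at most $\varepsilon^2$. While $\Psi(S)>\varepsilon^2$, some move then decreases $\Psi$ by at least $\varepsilon^2/n^2$. After $O(n^2/\varepsilon^2)$ such moves we reach $\Psi(S)\le\varepsilon^2$.

At that point $g_c(S)\ge1-\varepsilon$ for all $c$, and $\operatorname{mst}(S)\le1-L_0+\varepsilon$. Restoring the lengths of the guessed edges adds at most $L_0$. So the tree has length at most $1+\varepsilon\le(1+\varepsilon)^2L$.

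Over all guesses, return the shortest tree found whose original weights are all at least $1-\varepsilon$. Rescaling $\varepsilon$ proves Theorem 3. ∎

## 8. Remarks

**Limits.** Assume $\mathsf P\ne\mathsf{NP}$. Profit factor exactly $1$ is impossible with any time factor, since it would solve Knapsack. So the profit factor in Theorem 1 is best possible.

The two factors also cannot both be arbitrarily close to $1$. Take unit profits, zero weights and distances in $\{1,2\}$. A missing item can then be inserted at an extra length of at most $3$. Such a guarantee would therefore give an approximation scheme for TSP with distances one and two, which is APX-hard [16].

**Visiting every location.** In the classical formulation, the thief must also visit the locations where nothing is collected. As observed in [1], prepending an unloaded Christofides tour handles this and adds at most $3/2$ to the time factor. For that model we obtain, for example, $(1+\varepsilon,\,6.94)$ and $(2.55,\,2.5+\varepsilon)$.

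**Running time.** The degree of the polynomial grows quickly with $1/\varepsilon$. We have not tried to optimize it.
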